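\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Codimension one estimates for the singular set of spaces with the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
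We consider non-collapsed spaces satisfying Sturm's measure contraction property $\MCP(K,N)$, with no Riemannian assumption. We prove that outside a set of Hausdorff dimension at most $N-1$ every tangent cone is uniform: all its balls of radius $\rho$ have measure $\rho^N$, whatever their center. The bound is sharp, and it extends the estimate of the singular set of non-collapsed $\RCD$ spaces to a setting where the isometric splitting theorem fails. In essentially non-branching $\MCP(K,N)$ and $\CD(K,N)$ spaces the exceptional set is $\sigma$-finite for $\cH^{N-1}$. We also estimate the volume of neighborhoods of the quantitative singular sets, and we show that uniform tangent cones are normed spaces when the squared distance is semiconcave or semiconvex.
\end{abstract}

\section{Introduction}

\paragraph{Singular sets without a splitting theorem}
We estimate the size of the singular set of metric measure spaces which have a lower bound on the Ricci curvature but need not be Riemannian.

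For non-collapsed limits of Riemannian manifolds such estimates are due to Cheeger and Colding \cite{CC}, with quantitative versions in \cite{CN,CJN}. For non-collapsed $\RCD(K,N)$ spaces De Philippis and Gigli \cite{DPG} proved that the singular set has dimension at most $N-1$; see \cite{ABS,BNS} for volume estimates. These works rest on two rigidity theorems: a volume cone is a metric cone, and a metric cone with two vertices splits off a line. Neither is available once Finsler geometries are allowed. Already a normed space is self-similar around each of its points and in general has no Euclidean factor.

We replace the two theorems by the following alternative.

\begin{quotation}
\noindent\textsc{Uniform volume or stopped geodesics:}
\textit{near a point where the volume ratio is almost constant over many scales, either it is almost independent of the center as well, or a definite fraction of the long geodesics come to an end.}
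\end{quotation}

\noindent Only a fraction $O(r)$ of the geodesics of unit length can be lost within distance $r$. The second case is therefore confined to a set of codimension one.

\paragraph{Application to the measure contraction property}
Let $(X,d,\m)$ satisfy $\MCP(K,N)$, with $N\in(1,\infty)$, in the sense of Sturm \cite{St}; the definition is recalled in \S~\ref{s:prel}. This class contains the essentially non-branching spaces which satisfy $\CD(K,N)$ or Ohta's version of $\MCP(K,N)$ \cite{Oh}. In particular it contains the complete reversible Finsler manifolds with $\mathrm{Ric}_N\ge K$ \cite{Oh2}. It is stable under measured convergence of compact spaces \cite{St}. We call $X$ \emph{non-collapsed} if $\m=\cH^N$.

We work with the density and with the deviation from uniformity,
\begin{equation}\label{e:u}
\Theta(x):=\lim_{r\downarrow0}\frac{\m(B_r(x))}{r^N},\qquad
\su(x,\delta):=\sup_{\substack{z\in B_\delta(x)\\ 0<\rho\le\delta}}
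\left|\frac{\m(B_\rho(z))}{\m(B_\delta(x))}-\frac{\rho^N}{\delta^N}\right|.
\end{equation}
The limit exists in $(0,\infty]$ at every point. We say that $x$ is \emph{regular} if $\su(x,\delta)\to0$ as $\delta\downarrow0$, and we denote by $\Sing$ the set of the remaining points. Equivalently, $x$ is regular if every measured tangent cone $(Z,d,\n)$ at $x$ is \emph{uniform}, that is,
\[
\n(B_\rho(z))=\rho^N\qquad\forall\;z\in Z,\ \rho>0.
\]
In a non-collapsed $\RCD(K,N)$ space the only uniform tangent cone is $\R^N$, by volume rigidity \cite{DPG}. There $\Sing$ is the usual singular set.

Outside the Riemannian case, the structure theorems which use only a Ricci bound hold almost everywhere. Magnabosco, Mondino and Rossi \cite{MMR} proved that non-collapsed $\MCP(K,N)$ spaces with almost everywhere unique tangents are rectifiable, and Li \cite{Li} removed the uniqueness assumption. These results show that $\Sing$ is negligible, and leave open how large it can be. We give the optimal bound on its dimension.

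\begin{thm}\label{t:A}
Let $(X,d,\m)$ satisfy $\MCP(K,N)$. Then
\[
\dim_\cH\big(\Sing\cap\{\Theta<\infty\}\big)\le N-1.
\]
If $\m\otimes\m$-almost every pair of points is joined by a unique geodesic, as in essentially non-branching $\MCP(K,N)$ and $\CD(K,N)$ spaces, then this set is $\sigma$-finite for $\cH^{N-1}$. If $X$ is non-collapsed, then $\Theta\le\omega_N$ everywhere, and the conclusions apply to the whole of $\Sing$.
\end{thm}

The estimate has a version with uniform constants. Let $\cT_r(E)$ be the open $r$-neighborhood of $E$, and set
\[
\Sing_{\eps,r}:=\{x\in X:\ \su(x,\delta)\ge\eps\quad\forall\;\delta\in[r,1]\}.
\]

\begin{thm}\label{t:B}
Let $(X,d,\m)$ satisfy $\MCP(K,N)$. Assume that $\m(B_1(o))\ge v>0$ and that $\Theta\le\Lambda$ on $B_1(o)$. For every $\eps\in(0,1)$ there are $C$ and $M$, depending only on $K,N,v,\Lambda,\eps$, such that
\[
\m\big(\cT_r(\Sing_{\eps,r}\cap B_1(o))\big)\le C\,r\,|\log r|^M\qquad\forall\;0<r<\tfrac12.
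\]
\end{thm}

Convex bodies show that neither the dimension $N-1$ nor the power of $r$ can be improved (\S~\ref{ss:ex}).

\paragraph{Applications to tangent cones}
Our notion of regular point is formulated in terms of volume. It has the following metric consequences.

\begin{thm}\label{t:C}
Let $x$ be a regular point of an $\MCP(K,N)$ space, and let $Z$ be a tangent cone at $x$.
\begin{itemize}
\item[(1)] Any two points of $Z$ lie on a line.
\item[(2)] Suppose that there are a neighborhood $U$ of $x$, a constant $S$ and a fixed choice of sign such that any $x_0,x_1\in U$ have a midpoint $z$ with
\begin{equation}\label{e:S}
\pm\Big(d(p,z)^2-\tfrac12d(p,x_0)^2-\tfrac12d(p,x_1)^2\Big)\le S\,d(x_0,x_1)^2\qquad\forall\;p\in U.
\end{equation}
Then $N$ is an integer and $Z$ is an $N$-dimensional normed space.
\end{itemize}
In particular, if $X$ is non-collapsed and the hypothesis of \textup{(2)} holds at every point, then all tangent cones are normed spaces outside a set of dimension at most $N-1$.
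\end{thm}

With the plus sign, \eqref{e:S} holds in locally Busemann convex spaces. For these, in the non-collapsed case, Fujioka and Tashiro \cite{FT} proved that $X$ is a manifold with boundary whose interior points have normed tangents. With the minus sign it holds in $S$-concave spaces. Han and Yin \cite{HY} estimated the singular strata, defined by strainers, of $S$-concave spaces which are also Busemann concave.

We do not know whether a uniform tangent cone must be normed without \eqref{e:S}. Thus, if regular points are defined by normed tangents instead of by volume, we obtain the bound $N-1$ only under \eqref{e:S}, and the general case remains open.

\paragraph{Plan of the paper}
The covering part of the argument is stated abstractly in \S~\ref{s:abs} and proved in \S~\ref{s:proof}. In \S~\ref{s:prel} we derive what we need from the measure contraction property. The core of the paper is \S~\ref{s:sing}, where we prove the alternative above and deduce Theorems~\ref{t:A} and~\ref{t:B}. Theorem~\ref{t:C} is proved in \S~\ref{s:tan}.

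\section{Abstract covering estimates}\label{s:abs}

\subsection{Densities and control function}\label{ss:data}
Let $\Omega$ be a subset of a metric space, with diameter less than $R_0$. Balls are open, and a set is $\rho$-separated if its points have mutual distances at least $\rho$. We are given the following.
\begin{itemize}
\item[(a)] For every $\lambda\in(0,1)$, a number $D(\lambda)$ which bounds the cardinality of all $\lambda\rho$-separated subsets of $\Omega\cap B_\rho(o)$, for $o\in\Omega$ and $\rho\le R_0$.
\item[(b)] Functions $\Theta_r:\Omega\to[v_0,\infty)$, for $0<r\le R_0$, which are non-increasing in $r$, where $v_0>0$. We set $\Theta:=\lim_{r\downarrow0}\Theta_r$.
\item[(c)] A function $\su:\Omega\times(0,R_0]\to[0,\infty)$.
\end{itemize}
By (a), every $E\subset\Omega\cap B_\rho(o)$ is covered by $D(\lambda)$ balls of radius $\lambda\rho$ centered in $E$.

Given $\eps,\eta\in(0,1)$ and $R\le R_0$, we call a pair $(x,\delta)$ \emph{critical} if
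\begin{equation}\label{e:crit}
\delta\le\frac{\eta R}4,\qquad \Theta_{\eta\delta}(x)\le(1+\eta)\,\Theta_R(x),\qquad \su(x,\delta)\ge\eps.
\end{equation}

\subsection{Packing hypotheses}\label{ss:hyp}
Fix $\alpha>0$. Each of the next two hypotheses asks that for every $\eps\in(0,1)$ there be $\eta\in(0,1)$ and $A>0$ such that the stated implication holds for all $o\in\Omega$, all $R\le R_0$, and all finite families of critical pairs $(x_i,\delta_i)_{i\in I}$ with distinct centers $x_i\in\Omega\cap B_R(o)$.
\begin{itemize}
\item[(i)] If, for some $\delta$, all $\delta_i$ lie in $[\delta/2,\delta]$ and the $x_i$ are $2\delta$-separated, then $\#I\le A\,(R/\delta)^\alpha$.
\item[(ii)] If the balls $B_{3\delta_i/\eta}(x_i)$ are disjoint, then $\sum_i\delta_i^\alpha\le A\,R^\alpha$.
\end{itemize}

\subsection{Covering numbers and Hausdorff dimension}

\begin{definition}[Singular sets]
For $\eps\in(0,1)$ and $0<r<R_0$ let
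\begin{align*}
\cS_{\eps,r}&:=\{x\in\Omega:\ \su(x,\delta)\ge\eps\quad\forall\;\delta\in[r,R_0]\},\\
\cS&:=\big\{x\in\Omega:\ \Theta(x)<\infty,\ \limsup_{\delta\downarrow0}\su(x,\delta)>0\big\}.
\end{align*}
\end{definition}

\begin{thm}\label{t:cover}
Assume \textup{(i)} and $\Theta\le\Lambda$ on $\Omega$. Then $\cS_{\eps,r}$ is covered by at most
\[
C\,(R_0/r)^\alpha\big(1+\log(R_0/r)\big)^M
\]
balls of radius $2r$ centered in $\Omega$. The constants depend only on $\alpha$, $D$, $\Lambda/v_0$ and on the numbers $\eta,A$ associated with $\eps$.
\end{thm}

\begin{thm}\label{t:dim}
Under \textup{(i)} we have $\dim_\cH\cS\le\alpha$. Under \textup{(ii)} the set $\cS$ is $\sigma$-finite for $\cH^\alpha$.
\end{thm}

\subsection{An example}\label{ss:ex}
Let $X$ be a convex body in an $N$-dimensional normed space, with $\m=\cH^N$ and $\su$ as in \eqref{e:u}. Affine interpolation shows that $X$ satisfies $\MCP(0,N)$, and interior points are regular. Let $x\in\partial X$ and $\delta\le1$. Then $X$ contains at most half of the ambient ball $B_\delta(x)$, while $X\cap B_\delta(x)$ contains a full ball of radius $c\delta$, with $c=c(X)>0$. Hence $\su(x,\delta)\ge c^N$. It follows that $\Sing=\partial X\subset\Sing_{\eps,r}$ for $\eps\le c^N$, which gives the sharpness claimed in the introduction.

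\section{Proof of the covering estimates}\label{s:proof}

To prove Theorem~\ref{t:cover} we sort the points according to their bad scales. This device is due to Cheeger and Naber \cite{CN}, and we use it in the form of Focardi, Marchese and Spadaro \cite[\S~3]{FMS}. In those papers cone splitting is applied at each good scale. Here hypothesis (i) is applied once to each block of consecutive good scales, so that only a power of the logarithm is lost.

\begin{proof}[Proof of Theorem~\ref{t:cover}]
Let $r_j:=2^{-j}R_0$, and let $p$ be the integer with $r\le r_p<2r$.

\smallskip
\emph{Step 1: bad scales.}
For $x\in\Omega$ the integers $\ell_j(x):=\lfloor\log\Theta_{r_j}(x)/\log(1+\eta)\rfloor$ are non-decreasing in $j$. The set $J(x):=\{j\in\{1,\dots,p\}:\ell_j(x)>\ell_{j-1}(x)\}$ therefore has at most
\[
M:=\left\lceil\frac{\log(\Lambda/v_0)}{\log(1+\eta)}\right\rceil
\]
elements. There are at most $(p+1)^M$ such sets. So it suffices to fix one of them, $J$, and to cover $E:=\{x\in\cS_{\eps,r}:J(x)=J\}$ by $C\,2^{p\alpha}$ balls of radius $r_p$. Let $n_j$ be the least number of balls of radius $r_j$ centered in $E$ which cover $E$. Then $n_0\le1$, and $n_j\le D(1/2)\,n_{j-1}$ for every $j\ge1$.

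\smallskip
\emph{Step 2: a block of good scales.}
Let $0\le i<j\le p$ with $J\cap(i,j]=\emptyset$. We claim that
\begin{equation}\label{e:block}
n_j\le C_1\,2^{(j-i)\alpha}\,n_i.
\end{equation}
Set $R:=r_i$ and $\delta:=r_j/\eta$, and fix $o\in E$. If $\delta>\eta R/4$, then $D(\eta^2/4)$ balls of radius $r_j$ cover $E\cap B_R(o)$. Otherwise $(x,\delta)$ is critical for every $x\in E$, because $\ell_j(x)=\ell_i(x)$ and $r\le\delta\le R_0$. By (i), a maximal $2\delta$-separated subset of $E\cap B_R(o)$ has at most $A(R/\delta)^\alpha$ points. The balls of radius $2\delta$ around them cover $E\cap B_R(o)$, and the part of $E$ in each of these balls is covered by $D(\eta/2)$ balls of radius $r_j$. This proves \eqref{e:block}.

\smallskip
\emph{Step 3: conclusion.}
We pass from $0$ to $p$ through at most $M+1$ blocks and $M$ bad steps. Hence $n_p\le C_1^{M+1}D(1/2)^M\,2^{p\alpha}$.
\end{proof}

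\begin{proof}[Proof of Theorem~\ref{t:dim}]
The set $\cS$ is a countable union of sets of the form
\[
E=\big\{x\in\Omega\cap B_R(o):\ \Theta(x)\le(1+\eta)\Theta_R(x),\ \limsup_{\delta\downarrow0}\su(x,\delta)>\eps\big\},
\]
with $o\in\Omega$, $R\le R_0$ and $\eta=\eta(\eps)$. For each $x\in E$ there are arbitrarily small $\delta$ such that $(x,\delta)$ is critical.

Assume (i). Let $E_j$ be the set of $x\in E$ such that $(x,\delta)$ is critical for some $\delta\in[2^{-j-1},2^{-j}]$. Then $E_j$ is covered by $A(2^jR)^\alpha$ balls of radius $2^{1-j}$. Since $E\subset\bigcup_{j\ge k}E_j$ for every $k$, we get $\cH^{\alpha'}(E)=0$ for all $\alpha'>\alpha$.

Assume (ii). Given $\tau>0$, choose for each $x\in E$ a critical pair $(x,\delta_x)$ with $\delta_x<\tau$. By the $5r$-covering lemma there is a disjoint subfamily of the balls $B_{3\delta_x/\eta}(x)$ whose fivefold enlargements cover $E$. Applying (ii) to its finite subfamilies, and letting $\tau\downarrow0$, we obtain $\cH^\alpha(E)\le C(\alpha)\,\eta^{-\alpha}AR^\alpha$.
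\end{proof}

\section{Preliminary results on the measure contraction property}\label{s:prel}

From now on $(X,d)$ is a proper geodesic space and $\m$ is a Radon measure with full support. The letters $C$ and $c$ denote positive constants depending only on $N$, unless stated otherwise. A point $z$ is $t$-intermediate from $x$ to $y$ if $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$.

The condition $\MCP(K,N)$ becomes weaker as $K$ decreases, so we assume $K\le0$. Set $\varsigma_t(\ell):=t^N$ if $K=0$ or $\ell=0$, and otherwise
\[
\varsigma_t(\ell):=t\left(\frac{\sinh(tk\ell)}{\sinh(k\ell)}\right)^{N-1},\qquad k:=\sqrt{|K|/(N-1)}.
\]

\begin{definition}[{\cite[Definition~5.1]{St}}]
The space satisfies $\MCP(K,N)$ if for every $t\in(0,1)$ there is a Markov kernel $P_t(x,y;\cdot)$, concentrated on $t$-intermediate points from $x$ to $y$ for $\m\otimes\m$-a.e.\ $(x,y)$, such that for $\m$-a.e.\ $x$
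\begin{gather*}
\int\varsigma_t(d(x,y))\,P_t(x,y;\cdot)\,d\m(y)\le\m,\\
\int\varsigma_{1-t}(d(x,y))\,P_t(y,x;\cdot)\,d\m(y)\le\m.
\end{gather*}
\end{definition}

Ohta's definition \cite{Oh} controls the contraction towards one endpoint at a time, and it follows from $\CD(K,N)$ \cite{Raj}. In an essentially non-branching space with Ohta's property, every point is joined to almost every other one by a unique geodesic \cite{CM}. The Dirac mass at the unique intermediate point then satisfies both inequalities above.

\subsection{Volume ratios}
Let $\kappa:=|K|/6$. From $\coth a-1/a\le a/3$ we get $\varsigma_t(\ell)\ge t^Ne^{-\kappa(1-t^2)\ell^2}$. We absorb the curvature into a Gaussian weight, setting
\[
\mu_{x,r}:=r^{-N}e^{-\kappa\,d(x,\cdot)^2}\,\m|_{B_r(x)},\qquad \Theta_r(x):=\mu_{x,r}(X).
\]
Since $e^{-\kappa\ell^2}\le t^{-N}\varsigma_t(\ell)\,e^{-\kappa(t\ell)^2}$, the definition gives, for a.e.\ $x$ and every $R>0$,
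\begin{equation}\label{e:two}
\int P_t(x,y;\cdot)\,d\mu_{x,R}(y)\le\mu_{x,tR},\qquad
\int P_t(y,x;\cdot)\,d\mu_{x,R}(y)\le\mu_{x,(1-t)R}.
\end{equation}

\begin{lem}\label{l:contr}
For every $x\in X$ and $0<r<R$ we have $\Theta_R(x)\le\Theta_r(x)$. Moreover there is a measure on pairs $(p,y)$ whose first marginal is $\mu_{x,R}$, whose second marginal is at most $\mu_{x,r}$, and on whose support $y$ is $(r/R)$-intermediate from $x$ to $p$.
\end{lem}

\begin{proof}
For fixed radii and a.e.\ $x$ both claims follow from \eqref{e:two}, with the measure $\mu_{x,R}(dp)\,P_{r/R}(x,p;dy)$. Let $x$ be arbitrary, let $r'<r$, and take $x_j\to x$ at which the claims hold for the radii $r'$ and $R$. By Fatou's lemma
\[
\Theta_R(x)\le\liminf_j\Theta_R(x_j)\le\limsup_j\Theta_{r'}(x_j)\le(r/r')^N\,\Theta_r(x).
\]
Letting $r'\uparrow r$ gives the monotonicity. As $r^N\Theta_r(x)$ is non-decreasing, $\Theta_r(x)$ is continuous in $r$, so spheres are negligible. By dominated convergence $x\mapsto\mu_{x,r}$ is continuous in total variation. The second claim now extends to every $x$ by weak compactness.
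\end{proof}

In particular $\Theta_r(x)\uparrow\Theta(x)$ as $r\downarrow0$, and
\begin{equation}\label{e:low}
\m(B_\rho(x))\ge\rho^N\,\Theta_R(x)\qquad\forall\;\rho\le R.
\end{equation}
If $\kappa R^2\le1$ and $d(x,x')\le4R$, we also have
\begin{equation}\label{e:doub}
R^N\Theta_R(x')\le\m(B_{5R}(x))\le C\,R^N\Theta_R(x).
\end{equation}
By the usual volume count, \eqref{e:low} and \eqref{e:doub} give (a) of \S~\ref{ss:data} with $D(\lambda)=C\lambda^{-N}$, provided $\kappa R_0^2\le1$.

We shall need the following bound in total variation:
\begin{equation}\label{e:TV}
\|\mu_{x',r}-\mu_{x,r}\|\le C\,\frac hr\,\Theta_r(x)\qquad\text{if }h:=d(x,x')<r\text{ and }\kappa r^2\le1.
\end{equation}
Indeed, on $B_{2r}(x)$ the ratio of the two Gaussian weights differs from $1$ by at most $Ch/r$. The two balls differ only within $B_{r+h}(x)\setminus B_{r-h}(x)$, and by monotonicity the weighted measure of this annulus is at most $\big((r+h)^N-(r-h)^N\big)\Theta_r(x)$.

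\subsection{The mean excess}

\begin{lem}\label{l:exc}
Let $x,x'\in X$ and $e:=d(x,x')+d(x,\cdot)-d(x',\cdot)$. Then the function $\rho\mapsto\int e\,d\mu_{x',\rho}$ is non-increasing.
\end{lem}

\begin{proof}
We have $e\ge0$. If $y$ is intermediate from $x'$ to $p$, then
\[
d(x,p)-d(x',p)\le d(x,y)+d(y,p)-d(x',p)=d(x,y)-d(x',y),
\]
that is, $e(p)\le e(y)$. Integrate against the measure of Lemma~\ref{l:contr} with center $x'$.
\end{proof}

\subsection{Stopped geodesics}\label{ss:q}
Measure contraction is known to make the cut locus negligible \cite{vR}. We need a quantitative form of this fact which also records where the geodesics go when they are prolonged. This is the only place where we use that one kernel satisfies both inequalities in \eqref{e:two}.

Let $0<r\le R/2$ and $t:=r/R$. Consider the measure
\[
\Pi(dy,dx,dp):=\m(dy)\,\mu_{y,R}(dp)\,P_t(y,p;dx)
\]
on $X^3$. For every $\rho$ the measure $\m(da)\,\mu_{a,\rho}(db)$ is symmetric in $(a,b)$. Hence \eqref{e:two} shows that the $(y,x)$-marginal of $\Pi$ is at most $\m(dx)\,\mu_{x,r}(dy)$, and that its $(x,p)$-marginal is at most $\m(dx)\,\mu_{x,R-r}(dp)$. We can thus disintegrate $\Pi=\m(dx)\,\pi_x(dy,dp)$, and for a.e.\ $x$:
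\begin{itemize}
\item[(1)] $d(y,p)=d(y,x)+d(x,p)$ for $\pi_x$-a.e.\ $(y,p)$;
\item[(2)] the marginals of $\pi_x$ are at most $\mu_{x,r}$ and $\mu_{x,R-r}$, respectively.
\end{itemize}
Define
\[
q_{r,R}(x):=\Theta_{R-r}(x)-\pi_x(X^2)\ge0.
\]
This is the mass of the points $p$ whose geodesic to $x$ is not continued past $x$ by $\Pi$.

We compute the integral of $q_{r,R}$ by fixing $p$ first. For a.e.\ $p$ the measure
\[
Q_p^{r}:=\mu_{p,R-r}-\int P_t(y,p;\cdot)\,d\mu_{p,R}(y)
\]
is non-negative and concentrated on $B_R(p)$. By symmetry, and because $(R-r)^N\Theta_{R-r}\le R^N\Theta_R$,
\begin{equation}\label{e:Q}
q_{r,R}\,\m=\int Q_p^{r}\,d\m(p),\qquad
Q_p^{r}(X)=\Theta_{R-r}(p)-\Theta_R(p)\le C\,\frac rR\,\Theta_R(p).
\end{equation}
Only points $p\in B_{3R}(o)$ contribute on $B_{2R}(o)$. If $\kappa R^2\le1$, we deduce from \eqref{e:doub} that
\begin{equation}\label{e:total}
\int_{B_{2R}(o)}q_{r,R}\,d\m\le C\,\Theta_R(o)^2\,r\,R^{N-1}\qquad\forall\;o\in X.
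\end{equation}

\section{The singular set of $\MCP(K,N)$ spaces}\label{s:sing}

We now show that \eqref{e:total} controls the deviation from uniformity. A link between volumes of small balls and extension of geodesics appears in the work of Kapovitch, Lytchak and Petrunin \cite{KLP} on Alexandrov spaces, where it runs in the opposite direction, from volumes to geodesics.

\subsection{The mean distance function}
In this subsection and the next one we fix $s\in X$, $\eta\in(0,\frac13]$ and three radii such that
\begin{equation}\label{e:set}
\kappa R^2\le1,\qquad r\le\frac R2,\qquad\delta\le\eta r,\qquad\Theta_{\eta\delta}(s)\le(1+\eta)\,\Theta_R(s).
\end{equation}
We write
\[
B:=B_\delta(s),\qquad\bar R:=R-r,\qquad\mu:=\mu_{s,\bar R},\qquad\theta:=\Theta_{\bar R}(s),\qquad q:=q_{r,R}.
\]
Note that $3\delta\le r\le\bar R$. By monotonicity, \eqref{e:TV} and \eqref{e:low},
\begin{alignat}{2}
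\theta\le\Theta_\rho(s)&\le(1+\eta)\theta&\qquad&\text{for }\eta\delta\le\rho\le\bar R,\label{e:1}\\
\|\mu_{z,\rho}-\mu_{s,\rho}\|&\le C\eta\theta&&\text{for }z\in B,\ \rho\in\{r,\bar R\},\label{e:2}\\
\m(B_\rho(z))&\ge(1-C\eta)\,\theta\rho^N&&\text{for }z\in B,\ \rho\le\bar R.\label{e:3}
\end{alignat}
The main object is the function
\[
\beta(x):=\int\big(d(x,p)-d(s,p)\big)\,d\mu(p).
\]
It is $\theta$-Lipschitz and vanishes at $s$. The first lemma says that $\beta$ is the only obstruction to reversing \eqref{e:3}.

\begin{lem}\label{l:harnack}
Let $\omega:=\eta+(\theta\delta)^{-1}\sup_B|\beta|$. Then $\su(s,\delta)\le C\sqrt\omega$.
\end{lem}

\begin{proof}
Set
\[
V(x,\rho):=\int\big(\rho-d(x,y)\big)_+\,d\m(y)=\int_0^\rho\m(B_\tau(x))\,d\tau.
\]
We move the center towards $s$ and let the radius grow at the same speed.

\smallskip
\emph{Step 1: a short move.}
Let $x,x'\in B$ with $h:=d(x,x')<\delta$, let $2\delta\le\rho\le3\delta$, and let $e$ be as in Lemma~\ref{l:exc}. We have $\rho+h-d(x',\cdot)=\rho-d(x,\cdot)+e$ and $0\le e\le2h$. Since $B_{\rho-h}(x')\subset B_\rho(x)$,
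\[
V(x',\rho+h)-V(x,\rho)\ge\int_{B_\rho(x)}e\,d\m\ge(\rho-h)^N\int e\,d\mu_{x',\rho-h}.
\]
By Lemma~\ref{l:exc} the last integral is at least $\int e\,d\mu_{x',\bar R}$. By \eqref{e:2} this is at least $\int e\,d\mu-C\eta\theta h$. As $\int e\,d\mu=\theta h+\beta(x)-\beta(x')$, we obtain
\begin{equation}\label{e:step}
V(x',\rho+h)-V(x,\rho)\ge(\rho-h)^N\big[(1-C\eta)\,\theta h+\beta(x)-\beta(x')\big].
\end{equation}

\emph{Step 2: summation along a geodesic.}
Fix $x\in B$ and let $\ell:=d(x,s)$. Divide a geodesic from $x$ to $s$ by points $x=x_0,\dots,x_n=s$ into pieces of length $h=\ell/n$. Apply \eqref{e:step} to $x_j$ and $x_{j+1}$ with $\rho=2\delta+jh$, and sum over $j$. The weights $w_j:=(2\delta+(j-1)h)^N$ are non-decreasing and at most $(3\delta)^N$. Summation by parts therefore gives
\[
\Big|\sum_jw_j\big(\beta(x_j)-\beta(x_{j+1})\big)\Big|\le2(3\delta)^N\sup_B|\beta|.
\]
Letting $n\to\infty$ we find
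\begin{equation}\label{e:sum}
V(s,2\delta+\ell)-V(x,2\delta)\ge\theta\int_{2\delta}^{2\delta+\ell}\tau^N\,d\tau-C\omega\theta\delta^{N+1}.
\end{equation}
By \eqref{e:1} and $\kappa\delta^2\le\eta^2$ we have $\m(B_\tau(s))\le\theta\tau^N+C\eta\theta\delta^N$ for all $\tau\le3\delta$; for $\tau<\eta\delta$ use $B_\tau(s)\subset B_{\eta\delta}(s)$. Inserting this in \eqref{e:sum} yields
\begin{equation}\label{e:int}
\int_0^{2\delta}\big(\m(B_\tau(x))-\theta\tau^N\big)\,d\tau\le C\omega\theta\delta^{N+1}.
\end{equation}

\emph{Step 3: the pointwise bound.}
By \eqref{e:3} the integrand in \eqref{e:int} is at least $-C\eta\theta\delta^N$. So \eqref{e:int} holds, with a larger constant, on every subinterval of $(0,2\delta)$. Since $\omega\le2$, the number $a:=\delta\sqrt{\omega/2}$ is at most $\delta$. For $\rho\le\delta$ we get
\[
\m(B_\rho(x))\le\frac1a\int_\rho^{\rho+a}\m(B_\tau(x))\,d\tau\le\theta(\rho+a)^N+C\sqrt\omega\,\theta\delta^N.
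\]
Together with \eqref{e:3}, this shows that $|\m(B_\rho(x))-\theta\rho^N|\le C\sqrt\omega\,\theta\delta^N$ for all $x\in B$ and $\rho\le\delta$. The bound applies in particular to $B$ itself, and $\m(B)\ge\theta\delta^N$. The lemma follows.
\end{proof}

\subsection{The alternative}
Next we bound the oscillation of $\beta$ in terms of $q$. The starting point is an averaged form of the inequality between the two Busemann functions of a line used in \cite{CG}. Pinching forces the two ends of the geodesics through $x$ to give almost the same average, and so no maximum principle is needed.

\begin{lem}\label{l:refl}
For a.e.\ $x\in B$ and every $x'\in B$,
\[
\beta(x)-\beta(x')\le2\delta\,q(x)+C\eta\theta\delta.
\]
\end{lem}

\begin{proof}
Let $x$ satisfy (1) and (2) of \S~\ref{ss:q}. Set $h:=d(x,x')\le2\delta$ and $f:=d(x',\cdot)-d(x,\cdot)$, so that $|f|\le h$ and $\int f\,d\mu=\beta(x')-\beta(x)$. By (1) and the triangle inequality, $f(y)+f(p)\ge0$ for $\pi_x$-a.e.\ $(y,p)$. By (2), the measures $\mu_{x,r}$ and $\mu_{x,\bar R}$ exceed the marginals of $\pi_x$ by non-negative measures, whose masses are $\Theta_r(x)-\Theta_{\bar R}(x)+q(x)$ and $q(x)$. Therefore
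\[
\int f\,d\mu_{x,r}+\int f\,d\mu_{x,\bar R}\ge-h\big(\Theta_r(x)-\Theta_{\bar R}(x)+2q(x)\big).
\]
On the other hand, Lemma~\ref{l:exc} applies to $e=h-f$ and gives
\[
\int f\,d\mu_{x',r}\le\int f\,d\mu_{x',\bar R}+h\big(\Theta_r(x')-\Theta_{\bar R}(x')\big).
\]
We move all centers to $s$ by \eqref{e:2} and then use \eqref{e:1}. The two inequalities become
\begin{gather*}
\int f\,d\mu_{s,r}+\int f\,d\mu\ge-2h\,q(x)-C\eta\theta h,\\
\int f\,d\mu_{s,r}\le\int f\,d\mu+C\eta\theta h.
\end{gather*}
Hence $\int f\,d\mu\ge-h\,q(x)-C\eta\theta h$.
\end{proof}

\begin{prop}\label{p:alt}
There is $c_0=c_0(N)\in(0,\frac13]$ with the following property. Let $\eps\in(0,1)$ and $\eta=c_0\eps^2$. If \eqref{e:set} holds and $\su(s,\delta)\ge\eps$, then
\begin{equation}\label{e:alt}
\int_{B_\delta(s)}q_{r,R}\,d\m\ge\tfrac12\,\eta^{N+1}\,\Theta_R(s)^2\,\delta^N.
\end{equation}
\end{prop}

\begin{proof}
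If $c_0$ is small, \eqref{e:3} gives $\m(B_{\eta\delta}(z))\ge\frac12\theta(\eta\delta)^N$ for $z\in B$. Suppose that \eqref{e:alt} fails. Since $\theta\ge\Theta_R(s)$, every ball $B_{\eta\delta}(z)\subset B$ then contains a set of positive measure on which $q\le\eta\theta$.

Given $x\in B$, let $z$ be the point at distance $\min\{\eta\delta,d(x,s)\}$ from $x$ on a geodesic to $s$. Then $B_{\eta\delta}(z)\subset B$. Thus there is $\tilde x\in B$ with $d(x,\tilde x)\le2\eta\delta$ and $q(\tilde x)\le\eta\theta$ at which Lemma~\ref{l:refl} holds. As $\beta$ is $\theta$-Lipschitz, we deduce that $\beta(x)-\beta(x')\le C\eta\theta\delta$ for all $x,x'\in B$. Because $\beta(s)=0$, Lemma~\ref{l:harnack} gives $\su(s,\delta)\le C\sqrt{c_0}\,\eps$. This is a contradiction for small $c_0$.
\end{proof}

\subsection{Verification of the packing hypotheses}
Let $R_0:=\min\{1,\kappa^{-1/2}\}$, and let $\Omega\subset X$ have diameter less than $R_0$. By \S~\ref{s:prel}, the functions $\Theta_r$ and $\su$ satisfy (a)--(c) of \S~\ref{ss:data}.

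\begin{prop}\label{p:pack}
Hypothesis \textup{(i)} of \S~\ref{ss:hyp} holds with $\alpha=N-1$, $\eta=c_0\eps^2$ and $A=C\eta^{-N-2}$. If $\m\otimes\m$-a.e.\ pair of points is joined by a unique geodesic, then \textup{(ii)} holds as well.
\end{prop}

\begin{proof}
Let $(x_i,\delta_i)_{i\in I}$ be finitely many critical pairs with $x_i\in B_R(o)$. By Proposition~\ref{p:alt} and \eqref{e:doub},
\begin{equation}\label{e:each}
\int_{B_{\delta_i}(x_i)}q_{r,R}\,d\m\ge c\,\eta^{N+1}\,\Theta_R(o)^2\,\delta_i^N\qquad\text{whenever }\ \frac{\delta_i}\eta\le r\le\frac R2.
\end{equation}

\emph{Proof of \textup{(i)}.}
The radius $r:=\delta/\eta$ is admissible for every $i$, since $\delta_i\le\delta\le2\delta_i\le\eta R/2$. The balls $B_{\delta_i}(x_i)$ are disjoint and contained in $B_{2R}(o)$. Summing \eqref{e:each} and comparing with \eqref{e:total}, we get $\#I\cdot\eta^{N+1}\delta^N\le C\eta^{-1}\delta R^{N-1}$.

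\smallskip
\emph{Proof of \textup{(ii)}.}
Now the radii differ, and we compare all the functions $q_{r,R}$ with a single one. Choose $\lambda\in(\frac12,1)$ so close to $1$ that for every $i$ there is an integer $k_i\ge1$ with
\[
r_i:=(1-\lambda^{k_i})R\in[\delta_i/\eta,\,2\delta_i/\eta],
\]
and set $r_*:=(1-\lambda)R$. Then $r_i\le R/2$, and
\begin{equation}\label{e:k}
k_i\,r_*\le-R\log(1-r_i/R)\le2r_i\le4\delta_i/\eta.
\end{equation}

For a.e.\ $p$, almost every $y$ is joined to $p$ by a unique geodesic. For such $y$ let $\Phi(y)$ be the $\lambda$-intermediate point from $p$ to $y$. The geodesic from $p$ to $\Phi(y)$ is again unique, so $\Phi^k(y)$ is the $\lambda^k$-intermediate point from $p$ to $y$. Consequently
\[
Q_p^{r_i}=\mu_{p,\lambda^{k_i}R}-\Phi^{k_i}_\#\,\mu_{p,R}
=\sum_{j=0}^{k_i-1}\Phi^{k_i-1-j}_\#\big(\mu_{p,\lambda^{j+1}R}-\Phi_\#\,\mu_{p,\lambda^jR}\big).
\]
The map $\Phi$ multiplies the distance from $p$ by $\lambda$. Hence the $j$-th bracket is the restriction of $\lambda^{-jN}Q_p^{r_*}$ to $B_{\lambda^{j+1}R}(p)$, and it is at most $2^NQ_p^{r_*}$. The powers of $\Phi$ in the sum move the points of $B_R(p)$ by at most $r_i$, and $\delta_i+r_i\le3\delta_i/\eta$. Therefore
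\[
Q_p^{r_i}\big(B_{\delta_i}(x_i)\big)\le2^Nk_i\;Q_p^{r_*}\big(B_{3\delta_i/\eta}(x_i)\big).
\]
Integrating in $p$ and using \eqref{e:Q}, \eqref{e:each} and \eqref{e:k}, we obtain
\[
\eta^{N+2}\,\Theta_R(o)^2\,\delta_i^{N-1}\le\frac C{r_*}\int_{B_{3\delta_i/\eta}(x_i)}q_{r_*,R}\,d\m.
\]
The balls on the right are disjoint and contained in $B_{2R}(o)$. Summing over $i$ and applying \eqref{e:total} gives $\sum_i\delta_i^{N-1}\le C\eta^{-N-2}R^{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Cover $X$ by countably many sets $\Omega$ of diameter less than $R_0$. For each of them $\cS=\Omega\cap\Sing\cap\{\Theta<\infty\}$, and the first two claims follow from Proposition~\ref{p:pack} and Theorem~\ref{t:dim}.

If $\m=\cH^N$, the upper density theorem for Hausdorff measures \cite[2.10.19]{Fed} gives $\Theta\le\omega_N$ almost everywhere. Each $\Theta_r$ is continuous and $\Theta_r\le\Theta$. Hence $\Theta_r\le\omega_N$ everywhere, and the same holds for $\Theta=\sup_r\Theta_r$.
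\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Lemma~\ref{l:contr}, for $x\in B_1(o)$ and $\rho\le2$,
\[
2^{-N}e^{-4\kappa}v\le\Theta_2(x)\le\Theta_\rho(x)\le\Lambda,\qquad\m(B_\rho(x))\le e^{4\kappa}\Lambda\rho^N.
\]
If $r\ge R_0$, the claim follows from the bound on $\m(B_2(o))$. If $r<R_0$, split $B_1(o)$ into $C(K,N)$ sets $\Omega$ of diameter less than $R_0$. For each of them $\Sing_{\eps,r}\cap\Omega\subset\cS_{\eps,r}$. By Proposition~\ref{p:pack} and Theorem~\ref{t:cover}, the $r$-neighborhood of this set is covered by $Cr^{1-N}|\log r|^M$ balls of radius $3r$ centered in $B_1(o)$, with constants as in the statement. Each of these balls has measure at most $e^{4\kappa}\Lambda(3r)^N$.
\end{proof}

\section{Applications to tangent cones}\label{s:tan}

A tangent cone $(Z,d,\n,o)$ at $x$ is a pointed measured Gromov--Hausdorff limit of the spaces $(X,d/\delta_j,\m/\m(B_{\delta_j}(x)),x)$, with $\delta_j\downarrow0$. It is proper and geodesic. By \eqref{e:doub} every sequence of scales has a subsequence along which the limit exists.

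Suppose that $x$ is regular. Using $\su(x,L\delta_j)\to0$ for large fixed $L$, we see that the rescaled measure of $B_{\rho\delta_j}(z_j)$ tends to $\rho^N$ whenever $d(x,z_j)/\delta_j$ stays bounded. Hence $Z$ is uniform. Conversely, if all tangent cones at $x$ are uniform, then $\su(x,\delta)\to0$ by compactness.

In a uniform tangent cone $\nu_{z,\rho}:=\rho^{-N}\n|_{B_\rho(z)}$ is a probability measure. Lemma~\ref{l:contr} passes to the limit, and the inequality for the second marginal becomes an equality because the masses agree. We obtain:
\begin{itemize}
\item[$(*)$] for all $z\in Z$ and $r<R$ there is a coupling of $\nu_{z,R}(dp)$ and $\nu_{z,r}(dy)$ on whose support $y$ is $(r/R)$-intermediate from $z$ to $p$.
\end{itemize}
The fact that contracted geodesics fill up small balls is also central in \cite{MMR,FT,Li}.

\begin{proof}[Proof of Theorem~\ref{t:C}]
\emph{Step 1: lines.}
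Let $z\ne z'$ and $d(z,z')<r<R$. The point $z'$ belongs to the support of $\nu_{z,r}$, and the coupling in $(*)$ has compact support. So $z'$ is $(r/R)$-intermediate from $z$ to some $p$. In the same way $z$ is intermediate from $p$ to some $p'$, which can be taken arbitrarily far away. Then $p',z,z',p$ lie on one geodesic in this order. Sending both endpoints to infinity, the Arzel\`a--Ascoli theorem gives a line through $z$ and $z'$. This proves (1).

\smallskip
\emph{Step 2: a measure on horofunctions.}
The $1$-Lipschitz functions on $Z$ vanishing at $o$ form a compact metrizable space under locally uniform convergence. Set $b_p:=d(p,\cdot)-d(p,o)$. Let $\sigma$ be a weak limit, along a sequence $R\to\infty$, of the images of $\nu_{o,R}$ under $p\mapsto b_p$. Since $\|\nu_{z,R}-\nu_{o,R}\|\to0$, the measures $\nu_{z,R}$ give the same limit for every $z$. We claim that for all $z,z'\in Z$
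\begin{equation}\label{e:sigma}
\int b(z)\,d\sigma(b)=0,\qquad\sup_{b\in\supp\sigma}\big(b(z)-b(z')\big)=d(z,z').
\end{equation}

Let $h:=d(z,o)$. By uniformity, the function $p\mapsto(R-d(o,p))_+-(R-d(z,p))_+$ has zero integral with respect to $\n$. It equals $b_p(z)$ on $B_{R-h}(o)$, vanishes outside $B_{R+h}(o)$, and is bounded by $h$ in absolute value. Thus $\int b_p(z)\,d\nu_{o,R}(p)=O(1/R)$, which gives the first identity.

For the second one, let $0<a<d(z,z')$ and apply $(*)$ with $r=2d(z,z')$. The pairs $(p,y)$ with $y\in B_a(z')$ have mass $(a/r)^N$, and for them
\[
b_p(z)-b_p(z')\ge d(z,y)-a\ge d(z,z')-2a.
\]
The closed set $\{b:b(z)-b(z')\ge d(z,z')-2a\}$ therefore has $\sigma$-measure at least $(a/r)^N$, and it meets $\supp\sigma$. Now let $a\downarrow0$.

\smallskip
\emph{Step 3: convexity.}
Assume \eqref{e:S}. The inequality is scale invariant, so any $z_0,z_1\in Z$ have a midpoint $z$ which satisfies it for all $p\in Z$. Substitute $d(p,\cdot)=d(p,o)+b_p$, divide by $2d(p,o)$, and observe that $\nu_{o,R}$ gives vanishing mass to bounded sets as $R\to\infty$. We find
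\[
\pm\big(b(z)-\tfrac12b(z_0)-\tfrac12b(z_1)\big)\le0\qquad\forall\;b\in\supp\sigma.
\]
The left hand side is continuous in $b$ and has zero mean by \eqref{e:sigma}, so it vanishes on $\supp\sigma$. Define $\Psi:Z\to C(\supp\sigma)$ by $\Psi(z)(b):=b(z)$. By \eqref{e:sigma} this is an isometric embedding. Its image $F$ is closed, contains $0$, and contains the affine midpoint of any two of its points. Hence $F$ is convex.

\smallskip
\emph{Step 4: conclusion.}
A uniform space has Hausdorff dimension $N$, while the Hausdorff dimension of the convex set $F$ is the dimension of its linear span $W$. Thus $\dim W=N$. Identify $Z$ with $F$, and let $\mathcal L$ be the Lebesgue measure of $W$ which gives mass $1$ to the unit ball. By uniformity $\n\ll\mathcal L$, and by differentiation $\n=\mathcal L|_F$. At a boundary point $z$ of $F$ in $W$ we would then have $\n(B_1(z))\le\frac12$, contrary to uniformity. So $F=W$, which proves (2). The last statement follows from Theorem~\ref{t:A}.
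\end{proof}

\begin{rmk}
Theorem~\ref{t:A} also gives information on collapsed spaces. Let $X$ be essentially non-branching and satisfy Ohta's $\MCP(K,N)$. Its tangent cones satisfy Ohta's $\MCP(0,N)$ by stability \cite{Oh}. By Li's theorem \cite{Li}, if such a space has finite $N$-density almost everywhere, then $N$ is an integer and the space is $N$-rectifiable. This applies to every uniform tangent cone. Hence, if $N$ is not an integer, $X$ has no regular points, and the whole set $\{\Theta<\infty\}$ is $\sigma$-finite for $\cH^{N-1}$.
\end{rmk}

\end{document}
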